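\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title[Sharp rate for supercritical fractional flows]{The sharp rate of convergence of supercritical fractional flows to the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

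\begin{document}

\begin{abstract}
De Luca, Kubin and Ponsiglione proved that, for $s\ge1$, the level set flow of the $s$-fractional curvature with core radius $r$, rescaled in time, converges to the mean curvature flow as $r\to0^+$. We find the exact asymptotics, constant included, of the largest uniform error among $1$-Lipschitz initial data. Its order is $|\log r|^{-1/2}$ for $s=1$ and $r^{\frac{s-1}{s+1}}$ for every $s>1$. The result holds in all dimensions and through singularities, and the worst case is the collapse of a thin flat layer.

We also obtain the exact asymptotics for the fractional mean curvature flow as $s\to1^-$ and for smooth anisotropic kernels in the plane, among them the kernel of dislocation dynamics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper measures the distance between a nonlocal geometric flow with a strongly singular kernel and the mean curvature flow that it approximates. Both evolutions are understood in the level set sense, so they may develop singularities, change topology and fatten.

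For $s\ge 1$ the kernel $|z|^{-d-s}$ is too singular to define a curvature. De Luca, Kubin and Ponsiglione \cite{DKP} replace it by $\max\{|z|,r\}^{-d-s}$ and divide the resulting curvature by a factor $\sigma^s(r)$, which diverges like $|\log r|$ for $s=1$ and like $r^{1-s}$ for $s>1$. They prove in \cite[Theorem 4.7]{DKP} that the corresponding level set solutions $v^s_r$ converge uniformly, as $r\to0^+$, to the level set solution $u$ of the mean curvature flow. The proof uses the compactness and stability theory of \cite{CMP,CDNP} and gives no rate. Convergence theorems of the same kind are known for dislocation dynamics \cite{DFM}, for fractional flows as $s\to1^-$ \cite{Imb,CDNP}, for threshold dynamics \cite{CS} and for other classes of kernels \cite{CP,CGL}.

Much less is known about the error. For the curvature of a fixed smooth set it is estimated in \cite{CP}. For level set solutions the closest result is due to Forcadel \cite{For}. In the critical case $s=1$, for the kernels of \cite{DFM} and Lipschitz data, he obtained a bound of order $|\log r|^{-1/6}$. We know of no rate for $s>1$, and of no optimal rate for any $s$.

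We prove that, for all $d\ge2$, $s\ge1$ and $T>0$,
\begin{equation}\label{intro}
\sup_{\mathrm{Lip}(u_0)\le1}\ \sup_{\R^d\times[0,T]}|v^s_r-u|=(1+o(1))\Big(\frac{\kappa_s T}{\sigma^s(r)}\Big)^{\frac1{s+1}}\qquad\text{as }r\to0^+,
\end{equation}
where $u_0$ is the common initial datum and $\kappa_s$ is explicit. The right-hand side has a simple meaning. A slab is stationary for the mean curvature flow, whereas under the nonlocal flow its faces attract each other. To leading order, \eqref{intro} is the half-width of the slab that disappears at time $T$. The content of the theorem is that no other configuration does worse, however singular it is.

For large $s$ this does not follow by adding up consistency errors. On a surface that is smooth at scale $\ell$, the two velocities can differ by $r^2\ell^{-3}$, and balancing this with $\ell$ stops at $r^{1/2}$. The exponent $\frac{s-1}{s+1}$ exceeds $\frac12$ as soon as $s>3$, and it tends to $1$ as $s\to+\infty$. The plan of the paper is the following.

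\vskip5pt
In Section \ref{sc:main} we state \eqref{intro} (Theorem \ref{main}) and a more general result (Theorem \ref{general}), in which $s$ may vary with $r$ and the datum is only continuous.

\vskip5pt
Section \ref{sc:pre} collects the tools. As in Ilmanen's avoidance principle \cite{Ilm} (see also \cite{HW,CM}), we follow the distance between two evolving closed sets, which here obey different laws. It is classical that the distance from a mean curvature flow is a supersolution of the heat equation \cite{ESS}. We use a version on hyperplanes, a parabolic relative of the subharmonicity of $-\log\dist$ on planes studied by Harvey and Lawson \cite{HL}.

\vskip5pt
Section \ref{sc:key} contains the main estimate, Proposition \ref{key}. It bounds from below the nonlocal curvature of an arbitrary closed set at a point nearest to a mean curvature flow. Taylor expansion in space is replaced by a mean value inequality over the past of the flow, which is an analytic form of Skorokhod's embedding. The nonlinear errors are absorbed by means of the Hopf--Lax semigroup, an idea taken from \cite{BGL}.

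\vskip5pt
In Section \ref{sc:proof} we prove Theorem \ref{general}. For the upper bound we observe the two flows at different times $t$ and $\tau$, with the penalization $(\tau-t)^2/t$. The short range error then has a factor $1/t$, so it accumulates only logarithmically. A blow-up at the minimum point produces a slab, and with it the sharp constant.

\vskip5pt
Section \ref{sc:sto1} treats the limit $s\to1$, with or without a core radius. Section \ref{sc:ani} treats anisotropic kernels in the plane and dislocation dynamics. Anisotropic kernels in dimension $d\ge3$ are not covered by our results.

\vskip10pt
{\bf Notation:} Throughout, $d\ge2$. We write $B(x,\rho)$ for open balls of $\R^d$, $B'_\rho$ for the ball of radius $\rho$ centered at the origin of $\R^{d-1}=e_d^\perp$, and $\omega_{d-1}$ for the measure of $B_1'$. For $\xi\ne0$, $\pi_\xi$ is the orthogonal projection onto $\xi^\perp$. If $X$ is a function on $\Sp^{d-2}$, then $\av X$ is its mean and $\Var X:=\av{X^2}-\av X^2$; here $\Sp^0=\{-1,1\}$. The time slices of $E\subset\R^d\times\R$ are denoted by $E(t)$, and $\nabla$ acts on the space variables only. The positive constants $c,C$ may change from line to line.

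\section{Supercritical flows and main results}\label{sc:main}
For $r,s>0$ let $k^s_r(\rho):=\max\{\rho,r\}^{-d-s}$. In order to treat all cases together, we fix a function $g$ such that
\begin{equation}\label{assg}
g\in C^\infty(\Sp^{d-1})\text{ is positive and even,}\qquad g\equiv1\ \text{ if }d\ge3,
\end{equation}
and we extend it to be $0$-homogeneous. For $E\subset\R^d$ measurable and $x\in\R^d$ we set
\[
\Ku^s_r(x,E):=\int_{\R^d}(\chi_{E^c}-\chi_E)(x+z)\,g(z)\,k^s_r(|z|)\ud z .
\]
For $\xi\neq0$ let $\mu(\xi):=\omega_{d-1}g(\theta)$, where $\theta$ is any unit vector orthogonal to $\xi$. By \eqref{assg}, $\mu$ is well defined, smooth and even. Where $\nabla\psi\ne0$ we write
\[
\Mc\psi:=\mu(\nabla\psi)\tr(\pi_{\nabla\psi}\nabla^2\psi).
\]

A \emph{datum} is a function $u_0\in C(\R^d)$ that is constant outside some ball. We denote by $\Lip$ the class of $1$-Lipschitz data, and we set
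\[
\osc(u_0,\rho):=\sup\{|u_0(x)-u_0(y)|:\ |x-y|\le\rho\}.
\]
Given a datum and $\sigma>0$, we consider the problems
\begin{align}
&\partial_tv+\tfrac1\sigma|\nabla v|\,\Ku^s_r\big(x,\{v(\cdot,t)\ge v(x,t)\}\big)=0,&&v(\cdot,0)=u_0,\label{nonloc}\\
&\partial_tu=\Mc u,&&u(\cdot,0)=u_0.\label{loc}
\end{align}
For $g\equiv1$, \eqref{loc} is the mean curvature flow with speed multiplied by $\omega_{d-1}$. Both curvatures satisfy the axioms of \cite[Section 2]{CDNP}; see \cite[Sections 4 and 6]{DKP}, where the verification uses only $s>0$. Hence, by \cite[Theorems 2.8 and 2.9]{CDNP}, the comparison principle holds and each problem has a unique viscosity solution in the sense of \cite[Definition 2.3]{CDNP}. This solution is continuous and, on bounded time intervals, equals the constant value of $u_0$ outside a ball. Changing the sign of $u_0$ changes the sign of the solution.

The scaling factor of \cite{DKP} is
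\[
\sigma^1(r):=|\log r|,\qquad \sigma^s(r):=\frac{d+s}{d+1}\,\frac{r^{1-s}}{s-1}\quad\text{for }s>1 .
\]
Let $v^s_r$ solve \eqref{nonloc} with $\sigma=\sigma^s(r)$, and let
\[
\Err^s_r(T):=\sup_{u_0\in\Lip}\ \sup_{\R^d\times[0,T]}|v^s_r-u| .
\]
For $\nu\in\Sp^{d-1}$ we define
\begin{equation}\label{gamma}
\gamma_s(\nu):=2\int_{\{z\cdot\nu>2\}}\frac{g(z)}{|z|^{d+s}}\ud z=\frac{2^{1-s}}s\int_{\Sp^{d-1}}g(\theta)(\theta\cdot\nu)_+^s\ud\theta
\end{equation}
and $\kappa_s:=(s+1)\max_{\Sp^{d-1}}\gamma_s$.

\begin{theorem}\label{main}
Let $d\ge2$, $g\equiv1$, $s\ge1$ and $T>0$. Then
\begin{equation}\label{limit}
\lim_{r\to0^+}\sigma^s(r)^{\frac1{s+1}}\,\Err^s_r(T)=(\kappa_sT)^{\frac1{s+1}},
\end{equation}
where
\[
\kappa_s=\frac{(s+1)\,2^{1-s}}{s}\;\frac{\pi^{\frac{d-1}2}\,\Gamma(\frac{s+1}2)}{\Gamma(\frac{d+s}2)} .
\]
In particular, $\Err^1_r(T)=(1+o(1))\sqrt{2\omega_{d-1}T/|\log r|}$.
\end{theorem}

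To state the general result, we set $\beta(r,s):=\int_0^1\rho^dk^s_r(\rho)\ud\rho$.

\begin{theorem}\label{general}
Assume \eqref{assg} and let $T>0$. Let $r_n\to0^+$, $s_n\to s\in[1,+\infty)$, and let $\sigma_n>0$ be such that $\sigma_n-\beta(r_n,s_n)$ is bounded. Set
\[
\ell_n:=\sigma_n^{-\frac1{s_n+1}},
\]
and let $v_n$ denote the solution to \eqref{nonloc} with parameters $r_n,s_n,\sigma_n$.
\begin{itemize}
\item[(i)] (Upper bound) For every $L>(\kappa_sT)^{\frac1{s+1}}$ there exists $\bar n$ such that, for all $n\ge\bar n$ and for every datum $u_0$,
\[
\sup_{\R^d\times[0,T]}|v_n-u|\le\osc(u_0,L\ell_n).
\]
\item[(ii)] (Lower bound) For every $0<L<(\kappa_sT)^{\frac1{s+1}}$ there exists $u_0\in\Lip$, depending only on $d,g,s,T,L$, such that for $n$ large enough
\[
\sup_{\R^d}|v_n(\cdot,T)-u(\cdot,T)|\ge L\ell_n .
\]
\end{itemize}
\end{theorem}

For $r<1$ the difference $\sigma^s(r)-\beta(r,s)$ equals $-\frac1{d+1}$ if $s=1$ and $\frac1{s-1}$ if $s>1$. Theorem \ref{main} therefore follows from Theorem \ref{general} with $s_n\equiv s$, on computing the last integral in \eqref{gamma}. Sections \ref{sc:pre}--\ref{sc:proof} contain the proof of Theorem \ref{general}.

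\section{Preliminary results}\label{sc:pre}
\subsection{Spherical averages}
For a closed set $E\subset\R^d$ and $\rho>0$ let
\[
S_\rho(x,E):=\int_{\Sp^{d-1}}(\chi_{E^c}-\chi_E)(x+\rho\theta)\,g(\theta)\ud\theta,
\]
so that $\Ku^s_r=\int_0^\infty S_\rho\,\rho^{d-1}k^s_r(\rho)\ud\rho$. The quantity $S_\rho$ decreases when $E$ grows. Since $g$ is even, it vanishes for half-spaces having $x$ on their boundary. Consequently,
\begin{equation}\label{crude}
|S_\rho(x,E)|\le C\min\{1,\rho/R\}
\end{equation}
if $E$ is a ball of radius $R$, or the complement of such a ball, and $x\in\partial E$.

Let $Z:\Sp^{d-2}\to[-\frac12,\frac12]$ be continuous, and suppose that $E\cap\partial B(0,\rho)$ consists of the points $\rho(\sqrt{1-\zeta^2}\,\theta,\zeta)$ with $\theta\in\Sp^{d-2}$ and $-1\le\zeta\le Z(\theta)$. Comparing with $\{z_d\le0\}$, we get
\begin{equation}\label{cap}
\begin{aligned}
S_\rho(0,E)&=-2\int_{\Sp^{d-2}}\int_0^{Z(\theta)}g\big(\sqrt{1-\zeta^2}\,\theta,\zeta\big)(1-\zeta^2)^{\frac{d-3}2}\ud\zeta\ud\theta\\
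&=-2(d-1)\mu(e_d)\av Z+O(\av{Z^2}).
\end{aligned}
\end{equation}
By \eqref{cap} and Taylor's formula, if $\psi$ is smooth and $\nabla\psi(x)\ne0$, then
\begin{equation}\label{cons}
|\nabla\psi(x)|\,S_\rho\big(x,\{\psi\ge\psi(x)\}\big)=-\rho\,\Mc\psi(x)+O(\rho^2)\qquad\text{for }0<\rho\le1 .
\end{equation}
The implied constant depends only on $d$, $g$, a lower bound for $|\nabla\psi(x)|$ and an upper bound for $\|\nabla\psi\|_{C^2(B(x,\rho))}$.

\subsection{The rescaled kernels}
In the setting of Theorem \ref{general} we put $q:=s+1$, and we may assume $\frac12\le s_n\le q$. By Fatou's lemma $\sigma_n\to+\infty$, so $\ell_n\to0$. Since $\beta(r_n,s_n)\le r_n^{-s_n}$, we have $(r_n/\ell_n)^{s_n+1}\le Cr_n$, so $r_n/\ell_n\to0$. We often omit the index $n$, and we set
\[
\ep:=\ell_n^2,\qquad k:=\ep\,k^{s_n}_{r_n/\ell_n},\qquad a(\rho):=\int_0^\rho t^dk(t)\ud t .
\]
The function $u(\ell_nx,\ell_n^2t)$ still solves the equation in \eqref{loc}. The function $v_n(\ell_nx,\ell_n^2t)$ solves the level set equation for the curvature
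\[
\Ku_n(x,E):=\int_0^\infty S_\rho(x,E)\,\rho^{d-1}k(\rho)\ud\rho .
\]
We call these two functions the \emph{rescaled solutions}.

\begin{lemma}\label{lm:ker}
For $n$ large enough and all $0<\rho\le1$,
\begin{gather}
\int_\rho^\infty t^{d-1}k(t)\ud t\le2\ep\rho^{-q},\qquad |1-a(\rho)|\le C\ep^{3/4}\rho^{-q},\label{k1}\\
\int_0^1t^{d+1}k(t)\ud t\le C\ep^{\frac1{q+1}}.\label{k2}
\end{gather}
Moreover, $\ep^{-1}k(|z|)\to|z|^{-d-s}$ in $L^1(\R^d\setminus B(0,\rho))$ for every $\rho>0$.
\end{lemma}

\begin{proof}
The first bound follows from $k(t)\le\ep t^{-d-s_n}$. A change of variable gives $a(1/\ell)=\beta(r_n,s_n)/\sigma_n=1+O(\ell^{3/2})$. Furthermore,
\[
a(1/\ell)-a(\rho)\le\ep\int_1^{1/\ell}t^{-1/2}\ud t+2\ep\rho^{-q}\le2\ell^{3/2}+2\ep\rho^{-q},
\]
which proves the second bound. The integral in \eqref{k2} is at most $\rho\,a(1)+2\ep\rho^{-q}$, and we choose $\rho=\ep^{1/(q+1)}$. The last claim follows by dominated convergence, since $r_n/\ell_n\to0$.
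\end{proof}

\subsection{Subflows}
Let $E\subset\R^d\times[0,+\infty)$ be closed and let $(x,t)\in E$ with $t>0$. We say that $\psi$ \emph{touches} $E$ at $(x,t)$ if $\psi$ is smooth near $(x,t)$, $\nabla\psi(x,t)\ne0$, and $\psi(x',t')\ge\psi(x,t)$ for all $(x',t')\in E$ near $(x,t)$ with $t'\le t$. We call $E$ a \emph{$\Ku_n$-subflow} if in this situation we always have
\begin{equation}\label{subn}
\partial_t\psi+|\nabla\psi|\,\Ku_n(x,E(t))\le0\qquad\text{at }(x,t),
\end{equation}
and a \emph{local subflow} if we always have
\begin{equation}\label{subl}
\partial_t\psi\le\Mc\psi\qquad\text{at }(x,t).
\end{equation}
In \eqref{subn} the curvature is computed on $E(t)$ itself, as in Slep\v cev's formulation \cite{Sl}. The next lemma is standard.

\begin{lemma}\label{lm:sub}
Let $w$ be the rescaled nonlocal (respectively, local) solution, let $\lambda\in\R$, and let $E=\{w\ge\lambda\}$ or $E=\{w\le\lambda\}$. Then $E$ is a $\Ku_n$-subflow (respectively, a local subflow). Moreover, for $n$ large enough,
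\begin{equation}\label{back}
\dist(x,E(t-h))\le C\sqrt h\qquad\text{if }x\in E(t)\text{ and }0\le h\le\min\{t,1\},
\end{equation}
with $C$ independent of $n$, $\lambda$ and $u_0$.
\end{lemma}

\begin{proof}
By symmetry we may take $E=\{w\ge\lambda\}$. By \eqref{crude} and \eqref{k1}, the curvatures of balls of radius $R$ and of their complements are bounded by $C(1+1/R)$. By \cite[Lemma 2.7]{CDNP}, a ball that is compactly contained in the complement of a slice of $E$ stays outside $E$ if it shrinks with this speed. For $C'$ large and $h\le1$, a ball of radius $C'\sqrt h$ survives longer than $h$. This gives \eqref{back}.

Subsolutions are preserved by nondecreasing relabelings and by relaxed upper limits (see \cite[Section 2]{CMP}), so $\chi_E$ is a subsolution. Let $\psi$ touch $E$ at $(x,t)$, with $\psi(x,t)=0$. Adding $|x'-x|^4+|t'-t|^2$, we make the minimum strict.

Suppose first that it is a local minimum on $E$ with respect to later times as well. Given a small $\eta>0$, let $\chi$ be a cutoff function supported in $B(x,\eta)$ and equal to $1$ near $x$. Let $\ffi_1\in C^\infty(\R^d)$ be constant outside a compact set, equal to $1$ near $E(t)$ and to $-1$ outside the $\eta$-neighborhood of $E(t)$. Set $\ffi:=\chi\psi+(1-\chi)(\ffi_1+\alpha)$. By Sard's theorem we can choose a small $\alpha$ such that $0$ is a regular value of $\ffi(\cdot,t)$. Among times close to $t$, the function $\chi_E-e^\ffi$ has a global maximum at $(x,t)$. We obtain \eqref{subl}, or \eqref{subn} with $\{\ffi(\cdot,t)\ge0\}$ in place of $E(t)$. Since the kernel is integrable, \eqref{subn} follows as $\eta\to0$.

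In general we minimize $\psi+\eta/(t-t')$ over the points $(x',t')\in E$ near $(x,t)$ with $t'<t$. By \eqref{back} the minimum points tend to $(x,t)$ as $\eta\to0$. The previous case applies at these points, and the added term has a positive time derivative. By Fatou's lemma, $(x',t')\mapsto\Ku_n(x',E(t'))$ is lower semicontinuous, so we can pass to the limit.
\end{proof}

\subsection{Distance functions}
\begin{lemma}\label{lm:plane}
There exists $C_0=C_0(d,g)>0$ with the following property. Let $F$ be a local subflow and let $\Pi$ be an affine hyperplane with unit normal $e$. Then the restriction of $f(x,t):=\dist(x,F(t))$ to $\Pi\times(0,+\infty)$ is a lower semicontinuous viscosity supersolution of
\[
\partial_tf=\mu(e)\Big(\Delta_\Pi f-C_0\frac{|\nabla_\Pi f|^2}f\Big)\qquad\text{in }\{0<f<+\infty\}.
\]
Test functions need to lie below $f$ only up to the time of contact.
\end{lemma}

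\begin{proof}
Lower semicontinuity holds because $F$ is closed. Let $\ffi$ be a smooth function on $\Pi\times\R$ that lies below $f$ in the stated sense and equals $f$ at $(x,t)$. Let $\bar x\in F(t)$ be nearest to $x$ and let $\nu:=(x-\bar x)/f(x,t)$. Since $\ffi(\cdot,t)\le|\cdot-\bar x|$ near $x$, with equality at $x$, we have $\nabla_\Pi\ffi=\pi_e\nu$. We may assume $e\cdot\nu\ge0$, so that $|e-\nu|\le\sqrt2|\nabla_\Pi\ffi|$. Take a rotation $O$ with $O\nu=e$ and $|O-I|\le C|e-\nu|$, and set
\[
A:=\sqrt{\mu(e)/\mu(\nu)}\;O\,\pi_\nu .
\]
Then $\pi_eA=A$, $\mu(\nu)A\pi_\nu A^*=\mu(e)\pi_e$ and $|(A-I)\pi_\nu|\le C|\nabla_\Pi\ffi|$. Consider
\[
\psi(z,t'):=|x+A(z-\bar x)-z|-\ffi\big(x+A(z-\bar x),t'\big).
\]
This function is nonnegative on $F$ near $(\bar x,t)$ for $t'\le t$. At $(\bar x,t)$ it vanishes, and its gradient is $(A-I)^*\nu-A^*\pi_e\nu=-\nu$. Hence \eqref{subl} gives
\[
-\partial_t\ffi\le\mu(\nu)\frac{|\pi_\nu(A-I)\pi_\nu|^2}{f}-\mu(e)\Delta_\Pi\ffi ,
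\]
with the Hilbert--Schmidt norm, and the claim follows.
\end{proof}

We call a closed set $A\subset\R^d$ \emph{stationary} if $\tr(\pi_{\nabla\psi}\nabla^2\psi)(z)\ge0$ whenever $\psi$ is smooth, $\psi|_A$ has a local minimum at $z$ and $\nabla\psi(z)\ne0$. The following is a weak form of a classical fact about disjoint minimal hypersurfaces.

\begin{lemma}\label{lm:rigid}
Let $A,B$ be stationary sets with $\dist(A,B)=D>0$. Suppose that $0\in A$ and $D\nu\in B$ for some $\nu\in\Sp^{d-1}$. Then $A\cap\{0<z\cdot\nu<2D\}=\emptyset$.
\end{lemma}

\begin{proof}
The function $f_A:=\dist(\cdot,A)$ is superharmonic outside $A$. Indeed, let $\ffi\le f_A$ be smooth, with equality at $x\notin A$, and let $\bar x\in A$ be nearest to $x$. Testing $A$ with $-\ffi(\cdot+x-\bar x)$, we get $\tr(\pi_{x-\bar x}\nabla^2\ffi(x))\le0$. The second derivative of $\ffi$ at $x$ in the direction $x-\bar x$ is also nonpositive, since $\ffi\le|\cdot-\bar x|$. The same holds for $f_B:=\dist(\cdot,B)$.

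Let $\Omega$ be the component of $\R^d\setminus(A\cup B)$ containing $D\nu/2$. We have $f_A+f_B\ge D$, with equality at $D\nu/2$. By the strong minimum principle $f_A+f_B=D$ in $\Omega$, so both functions are harmonic there. From $|\nabla f_A|=1$ we get $0=\Delta|\nabla f_A|^2=2|\nabla^2f_A|^2$. Thus $f_A=z\cdot\nu$ and $f_B=D-z\cdot\nu$ on $\overline\Omega$. One of them vanishes at each point of $\partial\Omega$, so $\Omega$ contains $\{0<z\cdot\nu<D\}$. It follows that $B$ contains the hyperplane $\{z\cdot\nu=D\}$, and $A$ has distance at least $D$ from it.
\end{proof}

\section{The nonlocal curvature at a nearest point}\label{sc:key}
In the next proposition a local subflow approaches a fixed set $E$ with speed $p$. The conclusion is that $S_\rho/\rho$ exceeds $p$ at the nearest point, with a quadratic gain. The only loss is proportional to the coefficient of $h^2$ in \eqref{hyp}. No regularity of $E$ is assumed.

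\begin{proposition}\label{key}
For every $\Lambda\ge1$ there exist $c,C>0$, depending only on $d,g,\Lambda$, such that the following holds. Let $E\subset\R^d$ be closed, let $F$ be a local subflow whose slices are nonempty up to time $\tau$, and let $y\in E$, $x\in F(\tau)$ with $|x-y|=1$. Let $0<M<8\tau$ and $|p|\le\min\{\Lambda,1/M\}$, and assume that
\begin{equation}\label{hyp}
\dist(E,F(\tau-h))\ge1+ph-\frac{h^2}{M^2}\qquad\text{for }0\le h\le\frac M8 .
\end{equation}
Then
\begin{equation}\label{keyest}
S_\rho(y,E)\ge\rho\Big(p+cp^2-C\frac{\rho^2}{M^2}\Big)\qquad\text{for }0<\rho\le c .
\end{equation}
\end{proposition}

\begin{proof}
We choose coordinates with $y=0$ and $x=e_d$, and we write $\mu:=\mu(e_d)$. Since $E\cap B(x,1)=\emptyset$, \eqref{crude} gives $S_\rho(0,E)\ge-C\rho$. This proves \eqref{keyest} if $\rho\ge M$. We therefore assume that $\rho<M$, and that $\rho\le\frac1{16}$ is as small as required below. Fix $c_1>0$ with $c_1\Lambda\le\frac12$ and $2(d-1)c_1\mu(\xi)\le\frac12$ for all $\xi$, and set
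\[
\lambda:=1+c_1p\in[\tfrac12,2],\qquad R:=\lambda\rho .
\]
Let $o:=e_d/2$ and, for $z\in\R^{d-1}$, let $\phi(z):=\dist(o+z,E)-\frac12$. The function $\phi$ is Lipschitz. Since $0\in E$ and $E\cap B(e_d,1)=\emptyset$, it satisfies $|\phi(z)|\le|z|^2$. We proceed in three steps.

\vskip4pt
\textit{Step 1: a mean value inequality.} On the cylinder $Q:=\overline{B'_R}\times[0,M/8]$ consider $f(z,h):=\dist(o+z,F(\tau-h))$. By \eqref{hyp},
\[
f(z,h)-\tfrac12\ge-\phi(z)+ph-h^2/M^2,
\]
and the right-hand side lies in $[-\frac14,\frac14]$. In particular $f\ge\frac14$. Let
\[
\Theta(w):=\frac{1-e^{-4C_0w}}{4C_0},\qquad V:=\Theta(f-\tfrac12).
\]
Since $\Theta''=-4C_0\Theta'$, Lemma \ref{lm:plane} shows that $\partial_hV+\mu\Delta V\le0$ in $B'_R\times[0,M/8)$ in the viscosity sense. Notice that $h$ runs backward in time. We have $\Theta(w)\le w$ for all $w$ and $\Theta(w)\ge w-Cw^2$ for $|w|\le\frac14$. Using $|p|\le1/M$, we find $C_1$ such that, in $Q$,
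\[
V\ge-\tilde\phi+ph-C_1\frac{h^2}{M^2},\qquad V\ge\Theta(-\tfrac14),\qquad V(z,0)\le|z|^2,
\]
where $\tilde\phi:=\phi+C_1\phi^2$. The last inequality holds because $e_d\in F(\tau)$.

Let $U$ be harmonic in $B'_R$ with boundary values $\tilde\phi$, let $b(z):=\frac{R^2-|z|^2}{2(d-1)\mu}$, and define
\[
\Psi:=-U+p(h+b)-\frac{C_2}{M^2}\Big((h+b)^2+\frac{2R^2}\mu\,b\Big).
\]
From $\mu\Delta b=-1$ and $2\mu|\nabla b|^2\le2R^2/\mu$ we get $\partial_h\Psi+\mu\Delta\Psi\ge0$. On $\{|z|=R\}$ we have $\Psi\le V$ if $C_2\ge C_1$. On $\{h=M/8\}$ the number $\xi:=(h+b)/M$ is at least $\frac18$, so
\[
\Psi\le C+\xi-C_2\xi^2\le\Theta(-\tfrac14)\le V
\]
if $C_2=C_2(d,g)$ is large. By comparison, $\Psi\le V$ in $Q$. At $h=0$ this reads
\begin{equation}\label{mean}
U(z)\ge p\,b(z)-|z|^2-C_3\frac{\rho^4}{M^2}\qquad\text{for }|z|\le R .
\end{equation}

\vskip4pt
\textit{Step 2: control of the quadratic terms.} For $\theta\in\Sp^{d-2}$ set
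\[
X(\theta):=\rho^{-2}\phi(R\theta),\qquad Y(\theta):=\max_{\theta'\in\Sp^{d-2}}\big(X(\theta')-2|\theta-\theta'|^2\big),
\]
so that $-4\le X\le Y\le4$. We also set
\begin{gather*}
P:=\frac{\lambda^2p}{2(d-1)\mu}-C_3\frac{\rho^2}{M^2},\\
G_1:=\rho^{-2}U(0)-P=\av X+C_1\rho^2\av{X^2}-P,\qquad G_2:=\av{Y-X}.
\end{gather*}
Clearly $G_2\ge0$, and \eqref{mean} at $z=0$ gives $G_1\ge0$. Since $\rho<M$, the numbers $|P|,G_1,G_2$ are bounded by $C$. We claim that
\begin{equation}\label{var}
\Var X\le C(G_1+G_2).
\end{equation}

If $d=2$, then $U$ is affine, with slope $U'$ satisfying $|U'|\le CR$. By \eqref{mean} we have $\rho^2G_1\ge-U'z-Cz^2$ for $|z|\le R$. Choosing $z=-cU'$ with $c$ small, we get $\rho^2G_1\ge c|U'|^2$. On the other hand, for $\rho$ small,
\[
2R|U'|=|\tilde\phi(R)-\tilde\phi(-R)|\ge\tfrac12\rho^2|X(1)-X(-1)|,
\]
and \eqref{var} follows.

If $d\ge3$, let $\mathsf d$ be the geodesic distance on $\Sp^{d-2}$ and consider the Hopf--Lax evolution
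\[
X_t(\theta):=\max_{\theta'}\Big(X(\theta')-\frac{\mathsf d(\theta,\theta')^2}{2t}\Big),\qquad 0<t\le\tfrac14 .
\]
It is Lipschitz in $(\theta,t)$, it solves $\partial_tX_t=\frac12|\nabla X_t|^2$ almost everywhere, and $X\le X_t\le Y$. By the Poincar\'e inequality on $\Sp^{d-2}$,
\[
G_2\ge\frac12\int_0^{1/4}\av{|\nabla X_t|^2}\ud t\ge c\int_0^{1/4}\Var X_t\ud t .
\]
Since $\Var X\le2\Var X_t+2\av{(X_t-X)^2}\le2\Var X_t+16G_2$, we obtain \eqref{var} again.

The definition of $G_1$ gives $\av X^2\le C(P^2+G_1+\rho^4\av{X^2})$. Moreover $\av{Y^2}\le2\av{X^2}+16G_2$. Combining these bounds with \eqref{var}, for $\rho$ small we get
\begin{equation}\label{quad}
\av{X^2}+\av{Y^2}\le C(P^2+G_1+G_2).
\end{equation}

\vskip4pt
\textit{Step 3: the trace of $E$ on the sphere.} Let $z=\rho(\sqrt{1-\zeta^2}\,\theta,\zeta)\in E$. For every $\theta'\in\Sp^{d-2}$,
\begin{align*}
\tfrac14+\rho^2X(\theta')&\le\big(\tfrac12+\phi(R\theta')\big)^2\le|z-o-R\theta'|^2=\tfrac14-\rho\zeta+|z-R\theta'|^2\\
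&\le\tfrac14-\rho\zeta+\rho^2\big((1-\lambda)^2+2|\theta-\theta'|^2+4\zeta^2\big).
\end{align*}
Optimizing in $\theta'$, we find
\[
\zeta-4\rho\zeta^2\le W(\theta):=\rho\big(c_1^2p^2-Y(\theta)\big).
\]
Here $|W|\le5\rho\le\frac5{16}$. The left-hand side is increasing in $\zeta\in[-1,1]$, and it is at least $W$ at $\zeta=W+W^2$. Hence $\zeta\le W(\theta)+W(\theta)^2$. We apply \eqref{cap} with $Z=W+W^2$ and use the monotonicity of $S_\rho$. Since
\[
\av Y=P+G_1+G_2-C_1\rho^2\av{X^2},
\]
inequality \eqref{quad} yields
\begin{align*}
\frac{S_\rho(0,E)}{2(d-1)\mu\rho}&\ge\av Y-c_1^2p^2-C\rho\big(\av{Y^2}+p^2\big)\\
&\ge P-c_1^2p^2+(1-C\rho)(G_1+G_2)-C\rho(P^2+p^2).
\end{align*}
For $\rho$ small the term containing $G_1+G_2$ is nonnegative. Furthermore $P^2\le C(p^2+\rho^2/M^2)$ and $\lambda^2p\ge p+c_1p^2$. By the choice of $c_1$, we conclude that
\[
\frac{S_\rho(0,E)}\rho\ge p+\Big(\frac{c_1}2-C\rho\Big)p^2-C\frac{\rho^2}{M^2},
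\]
which gives \eqref{keyest}.
\end{proof}

\section{Proof of the sharp rate}\label{sc:proof}
In this section $\gamma:=\max\gamma_s=\kappa_s/(s+1)$.

\subsection{Proof of the upper bound}
\begin{proof}[Proof of Theorem \ref{general}(i)]
Suppose that the claim fails along a subsequence, with data depending on $n$. Up to a change of sign, for each $n$ there is a point of $\R^d\times[0,T]$ where $v_n$ and $u$ take values $\lambda_1$ and $\lambda_2$ with $\lambda_1-\lambda_2>\osc(u_0,L\ell_n)$. Let $E=E_n$ and $F=F_n$ be the sets $\{v_n\ge\lambda_1\}$ and $\{u\le\lambda_2\}$ in the rescaled variables, and let
\[
D(t,\tau):=\dist(E(t),F(\tau))\in[0,+\infty].
\]
Then $D(0,0)\ge L$, and $D(t^*,t^*)=0$ for some $t^*\le T/\ep$. Since $\lambda_1>\lambda_2$, one of the two sets is bounded on bounded time intervals. So $D$ is lower semicontinuous, and the distance is attained whenever it is finite. Throughout the proof $n$ is large and all constants are independent of $n$.

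\vskip4pt
\textit{Step 1: doubling the time variable.} Set
\[
m:=2q+3,\quad R(\vartheta):=(L^{s+1}-\kappa_s\vartheta)_+^{\frac1{s+1}},\quad\eta:=\tfrac12R(T)^m>0,\quad\delta:=|\log\ep|^{-2}.
\]
By \eqref{back} there is $t_0>0$, independent of $n$, such that $D(t,\tau)^m>L^m-\eta$ for $t,\tau\le3t_0$. Let $N:=\max\{4L^m/t_0,\ mL^{m-2}/c_*\}$, where $c_*$ is the constant found in Step 2, which does not depend on $N$. For $t\ge t_0$ and $\tau\ge0$ define
\[
\Phi(t,\tau):=D(t,\tau)^m+\phi(t,\tau),\qquad
\phi(t,\tau):=N\frac{(\tau-t)^2}t-R(\ep t)^m+\eta+\delta\log\frac t{t_0}.
\]
We have $t^*>3t_0$ and $\Phi(t^*,t^*)\le-\eta+\delta\log(T/(\ep t_0))<0$. On $\{\Phi\le0\}$, the choice of $t_0$ and $N$ gives
\begin{equation}\label{conf}
D^m+\eta\le R(\ep t)^m\le L^m,\qquad|\tau-t|\le t/2,\qquad t>2t_0 .
\end{equation}
Hence $\Phi$ attains a negative minimum at an interior point $(t,\tau)=(t_n,\tau_n)$. From now on $D$ and $R$ stand for $D(t,\tau)$ and $R(\ep t)$. With $\xi:=(\tau-t)/t\in[-\frac12,\frac12]$, at this point
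\[
\partial_\tau\phi=2N\xi,\qquad\partial_t\phi=Q-2N\xi-N\xi^2,\qquad Q:=m\gamma\ep R^{m-1-s}+\frac\delta t>0 .
\]

We claim that $D>0$. Otherwise \eqref{back} gives $D(t-h,\tau)^m+D(t,\tau-h)^m=o(h)$ as $h\to0^+$, and minimality forces $\partial_\tau\phi\le0$ and $\partial_t\phi\le0$. Then $\xi\le0$ and $Q\le N\xi(2+\xi)\le0$, which is false.

Choose $y=y_n\in E(t)$ and $x=x_n\in F(\tau)$ with $|x-y|=D$, and set
\[
w:=mD^{m-1},\qquad p:=2N\xi/w .
\]
The function $(z,t')\mapsto|z-x|^m+\phi(t',\tau)$ touches $E$ at $(y,t)$. By \eqref{subn},
\begin{equation}\label{visc}
Q\le w\big(p-\Ku_n(y,E(t))\big)+N\xi^2 .
\end{equation}
Likewise $(z,\tau')\mapsto|z-y|^m+\phi(t,\tau')$ touches $F$ at $(x,\tau)$, and \eqref{subl} gives $p\le C/D$. Since $E(t)\cap B(x,D)=\emptyset$, \eqref{crude} and \eqref{k1} give $\Ku_n(y,E(t))\ge-C/D$. If $p<0$, then $wp+N\xi^2=wp(1+\xi/2)\le\frac34wp$, so \eqref{visc} implies $p\ge-C/D$. In all cases
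\begin{equation}\label{pbound}
|p|D\le\Lambda
\end{equation}
for some $\Lambda\ge1$ independent of $n$ and $N$.

\vskip4pt
\textit{Step 2: the short range interactions.} Let $b:=ND^{4-m}/t$, and define $M>0$ by
\[
M^{-2}:=4(m^2p^2D^2+b).
\]
By \eqref{conf}, $D^4M^2\le D^mt/(4N)\le t_0t/16<\tau^2$. For $0\le h\le M/8$, minimality in $\tau$ gives
\[
D(t,\tau-D^2h)^m\ge D^m(1+mpDh-bh^2).
\]
Here $|mpDh|\le\frac1{16}$ and $bh^2\le\frac1{256}$. Since $(1+\alpha)^{1/m}\ge1+\alpha/m-\alpha^2$ for $|\alpha|\le\frac12$, we deduce that
\[
D^{-1}D(t,\tau-D^2h)\ge1+pDh-h^2/M^2 .
\]
We divide lengths by $D$ and times by $D^2$, which preserves local subflows. We can then apply Proposition \ref{key} to $E(t)$ and $F$, with $pD$ in place of $p$; the earlier slices of $F$ are nonempty by \eqref{back}. For $\rho\le cD$ we get
\[
S_\rho(y,E(t))\ge\frac\rho D\Big(pD+cp^2D^2-C\frac{\rho^2}{D^2}(p^2D^2+b)\Big).
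\]
Thus there is $0<c_*\le\min\{1,1/L\}$, independent of $n$ and $N$, such that
\[
S_\rho(y,E(t))\ge\rho\Big(p+c_*Dp^2-\frac{CN\rho^2}{wt}\Big)\qquad\text{for }0<\rho\le c_*D .
\]
Set $a:=a(c_*D)$ and
\[
\mathcal T:=\int_{\{|z|>c_*D\}}(\chi_{E(t)}-\chi_{E(t)^c})(y+z)\,g(z)\,k(|z|)\ud z .
\]
We integrate in $\rho$ and use \eqref{k2}, noting that $\ep^{1/(q+1)}=o(\delta)$. This gives
\begin{equation}\label{Klow}
\Ku_n(y,E(t))\ge a\,(p+c_*Dp^2)-\frac\delta{2wt}-\mathcal T .
\end{equation}
By the choice of $N$ we have $N\xi^2=w^2p^2/(4N)\le\frac{c_*}4wDp^2$. By \eqref{pbound}, Young's inequality and \eqref{k1},
\[
|(1-a)(p+c_*Dp^2)|\le C|1-a|\,|p|\le\frac{c_*}4Dp^2+C\ep^{3/2}D^{-2q-1}.
\]
Inserting these estimates and \eqref{Klow} into \eqref{visc}, and dividing by $m\ep$, we arrive at
\begin{equation}\label{master}
\gamma R^{m-1-s}+\frac\delta{2m\ep t}+\frac{c_*D^mp^2}{2\ep}\le D^{m-1}\frac{\mathcal T}\ep+C\ep^{1/2}.
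\end{equation}

By \eqref{k1} the right-hand side is at most $CD^{m-1-q}+C\ep^{1/2}$, and in particular it is bounded. Each of the three terms on the left now gives some information. Since $R^m\ge\eta$, the first shows that $D$ is bounded away from zero. Since $\delta/\ep\to+\infty$, the second shows that $t_n\to+\infty$, and hence $\tau_n\to+\infty$. The third shows that $p\to0$, and hence $\xi\to0$. Up to a subsequence,
\begin{equation}\label{lims}
D\to\bar D>0,\qquad R\to\bar R>\bar D,\qquad x_n-y_n\to\bar D\nu
\end{equation}
for some $\nu\in\Sp^{d-1}$. The inequality $\bar R>\bar D$ comes from \eqref{conf}.

\vskip4pt
\textit{Step 3: blow-up.} Up to a further subsequence, $E_n-(y_n,t_n)$ and $F_n-(y_n,\tau_n)$ converge in the Kuratowski sense to closed sets $\bar E,\bar F\subset\R^d\times\R$. Let $A$ and $B$ be the closures of their projections onto $\R^d$. Then $0\in A$ and $\bar D\nu\in B$. Since $\xi\to0$ and $t_n\to+\infty$, the first derivatives of $\phi$ tend to zero uniformly at bounded distance from $(t_n,\tau_n)$. By minimality,
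\[
\liminf_{n\to+\infty}D(t_n+h_n,\tau_n+h_n')\ge\bar D
\]
for all bounded sequences $h_n,h'_n$. Therefore $\dist(A,B)=\bar D$.

We show that $A$ is stationary. Suppose first that a smooth function $\psi(z,h)$ has a local minimum on $\bar E$ at a point where $\nabla\psi\ne0$. We may assume that the minimum is strict. It is then the limit of points $(z_n,h_n)$ at which $\psi$ is minimal on $E_n-(y_n,t_n)$ within a ball of some fixed radius $\rho_0\le1$. By \eqref{cons} and Lemma \ref{lm:ker}, at these points
\[
|\nabla\psi|\,\Ku_n\big(y_n+z_n,E_n(t_n+h_n)\big)\ge-a(\rho_0)\Mc\psi-C\ep^{\frac1{q+1}}-C\ep\rho_0^{-q}=-\Mc\psi+o(1).
\]
So \eqref{subn} gives $\partial_h\psi\le\Mc\psi$ at the limit point.

Now let $\psi=\psi(z)$ have a local minimum on $A$ at $\bar z$, with $\nabla\psi(\bar z)\ne0$. Again we may assume that it is strict. For small $\alpha>0$, the function $\psi(z)+\alpha\sqrt{1+h^2}$ has a local minimum on $\bar E$ at a point $(z_\alpha,h_\alpha)$, with $z_\alpha\to\bar z$ as $\alpha\to0$. Thus $\Mc\psi(z_\alpha)\ge-\alpha$, and in the limit $\Mc\psi(\bar z)\ge0$. As $\mu>0$, the set $A$ is stationary. The same argument, with \eqref{subl} in place of \eqref{subn}, shows that $B$ is stationary.

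By Lemma \ref{lm:rigid}, $A$ does not meet the slab $\Omega:=\{0<z\cdot\nu<2\bar D\}$. Hence $\chi_{E_n(t_n)}(y_n+z)\to0$ for all $z\in\Omega$. By the last assertion of Lemma \ref{lm:ker} and the evenness of $g$,
\[
\limsup_{n\to+\infty}\frac{\mathcal T}\ep\le\int_{\{|z|>c_*\bar D\}}\frac{(1-2\chi_\Omega)\,g}{|z|^{d+s}}\ud z=2\int_{\{z\cdot\nu>2\bar D\}}\frac{g}{|z|^{d+s}}\ud z=\gamma_s(\nu)\bar D^{-s}.
\]
Passing to the limit in \eqref{master}, we get $\gamma\bar R^{m-1-s}\le\gamma\bar D^{m-1-s}$. This contradicts \eqref{lims}.
\end{proof}

\subsection{Proof of the lower bound}
Here we work in the original variables, and we write $\Ku:=\sigma_n^{-1}\Ku^{s_n}_{r_n}$ and $\ell:=\ell_n$. By scaling, the superlevel sets of $v_n$ satisfy \eqref{subn} with $\Ku$ in place of $\Ku_n$. We have $\sigma_n^{-1}=o(\ell)$ and, by \eqref{k2},
\[
\frac1{\sigma_n}\int_0^1\rho^{d+1}k^{s_n}_{r_n}(\rho)\ud\rho=\ell\int_0^{1/\ell}t^{d+1}k(t)\ud t\le\ell\big(C\ep^{\frac1{q+1}}+\ep\ell^{-3/2}\big)=o(\ell).
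\]
Therefore \eqref{cons} gives
\begin{equation}\label{cons2}
|\nabla\psi(x)|\,\Ku\big(x,\{\psi\ge\psi(x)\}\big)=-\Mc\psi(x)+o(\ell),
\end{equation}
uniformly when $|\nabla\psi(x)|\ge\frac12$ and $\nabla\psi$ is bounded in $C^2(B(x,1))$.

\begin{proof}[Proof of Theorem \ref{general}(ii)]
The local flow starting from the unit sphere is smooth for a short time. It is explicit if $g\equiv1$, and for $d=2$ it solves a quasilinear parabolic equation with smooth coefficients. By scaling, for $R$ large the flow $\Sigma_t$ starting from $\partial B(0,R)$ is smooth for $0\le t\le2T$. Let $b(\cdot,t)$ be the signed distance from $\Sigma_t$, positive outside. Again by scaling, on $\{|b|\le2\}$ we have
\begin{equation}\label{bscale}
|\nabla^2b|+|\nabla^3b|+\Big|\nabla b-\frac xR\Big|\le\frac CR,\qquad|\partial_tb-\Mc b|\le\frac{C|b|}{R^2}.
\end{equation}
We take
\[
u_0(x):=\big(1-\big||x|-R\big|\big)_+\in\Lip .
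\]
Since $\mu$ is even, the local law does not depend on the orientation. So $\chi_{\Sigma_t}(x)$, extended by zero for $t>2T$, is a subsolution to \eqref{loc}. By comparison, $u(\cdot,T)\ge1$ on $\Sigma_T$.

Let $\nu_*$ be a maximum point of $\gamma_s$ and let $0<\eta<\frac12$. Choose $\alpha>0$ such that $\gamma_s\ge(1-\eta)\gamma$ on $\Sp^{d-1}\cap B(\nu_*,2\alpha)$, and $\chi\in C_c^\infty(B(\nu_*,\alpha);[0,1])$ equal to $1$ near $\nu_*$. For $0\le t\le T$ set
\[
w(x,t):=\Big(\eta^{s+1}+(1-2\eta)\kappa_s\big(T-t\chi(x/R)\big)\Big)^{\frac1{s+1}}-\eta\ \ge0 .
\]
We fix $\eta$ so small that the constant $w(\cdot,0)$ is larger than $L$. In what follows, $c$ and $C$ may depend on $\eta$, but not on $R$ or $n$. We have
\[
\partial_tw=-(1-2\eta)\gamma\,\chi(x/R)\,(w+\eta)^{-s},\qquad|\nabla^jw|\le CR^{-j}\quad(0\le j\le3).
\]

Let $E:=\{v_n\ge1-L\ell\}$, so that $E(0)=\{|b(\cdot,0)|\le L\ell\}$. We claim that, if $R$ is large and then $n$ is large,
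\begin{equation}\label{layer}
E(t)\subset\{|b(\cdot,t)|<\ell\,w(\cdot,t)\}\qquad\text{for }0\le t\le T .
\end{equation}
Otherwise, by compactness, there is a first time $t\in(0,T]$ at which \eqref{layer} fails. By \eqref{back} we have $E(t)\subset\{|b|\le\ell w\}$, with equality $|b|=\ell w$ at some $x\in E(t)$. Suppose that $b=\ell w$ at $(x,t)$; the other case is obtained by replacing $b$ with $-b$. Then $\psi:=\ell w-b$ touches $E$ at $(x,t)$. By \eqref{bscale}, at this point
\[
|\nabla\psi|=1+O(\ell),\qquad\partial_t\psi-\Mc\psi\ge\ell\,\partial_tw-C\ell R^{-2}.
\]
At time $t$, both $E(t)$ and $\{b<-\ell w\}$ are contained in $\{\psi\ge0\}$, and they are disjoint. Hence
\[
\Ku(x,E(t))\ge\Ku(x,\{\psi\ge0\})+\frac2\ell\int_{\{z\,:\,(b+\ell w)(x+\ell z,t)<0\}}g(z)\,k(|z|)\ud z .
\]
For $n$ large, the domain of integration contains the intersection of any fixed ball with the half-space $\{z\cdot\nabla b(x,t)<-2(w(x,t)+\eta)\}$. By Lemma \ref{lm:ker} and the evenness of $\gamma_s$, the last term is at least $\ell\,\gamma_s(\nabla b)(w+\eta)^{-s}-o(\ell)$. Combining these facts with \eqref{subn} and \eqref{cons2}, we obtain
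\[
\big(\gamma_s(\nabla b)-(1-2\eta)\gamma\,\chi(x/R)\big)(w+\eta)^{-s}\le CR^{-2}+o(1).
\]
For $R$ large, \eqref{bscale} gives $|\nabla b-x/R|<\alpha$, so the first factor is at least $\min\{\eta\gamma,\min\gamma_s\}$. The left-hand side is then at least $c>0$. This is a contradiction if we fix $R$ large, depending only on $d,g,s,T,L$, and take $n$ large. So \eqref{layer} holds.

For $R$ large there is $x\in\Sigma_T$ with $\chi(x/R)=1$. At this point $w(x,T)=0$, so $x\notin E(T)$ by \eqref{layer}. We conclude that $v_n(x,T)<1-L\ell\le u(x,T)-L\ell$.
\end{proof}

\section{The sharp rate as $s\to1$}\label{sc:sto1}
In this section $g\equiv1$, so that $\kappa_1=2\omega_{d-1}$. The simultaneous limit $r_n\to0^+$, $s_n\to1^+$ is considered in \cite[Theorem 5.8]{DKP}, with the scaling factor $\sigma_n=\beta(r_n,s_n)$. Theorem \ref{general} applies directly and gives
\[
\lim_{n\to+\infty}\beta(r_n,s_n)^{\frac1{s_n+1}}\sup_{u_0\in\Lip}\ \sup_{\R^d\times[0,T]}|v_n-u|=\sqrt{2\omega_{d-1}T}.
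\]

We can also remove the core. For $0<s<1$ let $\Ku^s_0:=\int_0^\infty S_\rho\,\rho^{-1-s}\ud\rho$ be the fractional mean curvature, and let $v^s$ be the level set solution for the curvature $(1-s)\Ku^s_0$. Its convergence to $u$ as $s\to1^-$ is proved in \cite{Imb,CDNP}.

\begin{theorem}\label{frac}
For every $T>0$,
\[
\lim_{s\to1^-}\frac1{\sqrt{1-s}}\ \sup_{u_0\in\Lip}\ \sup_{\R^d\times[0,T]}|v^s-u|=\sqrt{2\omega_{d-1}T}.
\]
\end{theorem}

\begin{proof}
Fix $s<1$. If $E$ has interior and exterior tangent balls of radius $R$ at $x$, then \eqref{crude} gives $|\Ku^s_r(x,E)-\Ku^s_0(x,E)|\le CR^{-1}\int_0^r\rho^{-s}\ud\rho$. Moreover $0\le\Ku^s_r\le\Ku^s_0$ on balls. So, as $r\to0^+$, the curvatures converge along $C^2$-converging sets, and they are uniformly bounded on each ball. By the stability result \cite[Theorem 3.2]{CDNP}, for each datum the solutions to \eqref{nonloc} with $\sigma=\frac1{1-s}$ converge to $v^s$ uniformly in $\R^d\times[0,T]$. Notice also that $\beta(r,s)\to\frac1{1-s}$.

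Let now $s_n\to1^-$ and $\sigma_n:=\frac1{1-s_n}$, so that $\ell_n/\sqrt{1-s_n}\to1$. Given data $u_{0,n}\in\Lip$, we choose $r_n\le1/n$ so small that $|\sigma_n-\beta(r_n,s_n)|\le1$ and that the solutions starting from $u_{0,n}$ satisfy $|v_n-v^{s_n}|\le\ell_n/n$ in $\R^d\times[0,T]$. Since the data are arbitrary, Theorem \ref{general}(i) gives the upper bound. For the lower bound we take $u_{0,n}$ equal to the datum of Theorem \ref{general}(ii), which does not depend on the sequence $r_n$.
\end{proof}

\section{Anisotropic kernels and dislocation dynamics}\label{sc:ani}
For $d=2$, assumption \eqref{assg} allows any smooth anisotropy, and \eqref{loc} is the anisotropic curvature flow obtained in \cite[Theorem 6.6]{DKP}. Theorem \ref{general} with $s_n\equiv s$ gives the following result.

\begin{theorem}\label{ani}
Let $d=2$ and let $g\in C^\infty(\Sp^1)$ be positive and even. Then \eqref{limit} holds for all $s\ge1$ and $T>0$, with $\kappa_s=(s+1)\max\gamma_s$ and $\gamma_s$ given by \eqref{gamma}.
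\end{theorem}

For $s=1$, the function $\gamma_1$ is the line tension density of the limit energy in \cite[Section 6]{DKP}. Consider a dislocation loop with Burgers vector $e_1$, in an isotropic medium with shear modulus $\mathsf G$ and Poisson ratio $\mathsf n\in[0,\frac12)$. The kernel of \cite[Subsection 6.2]{DKP} corresponds to $s=1$ and
\[
g(\theta)=\frac{\mathsf G}{8\pi(1-\mathsf n)}\big((1+\mathsf n)\theta_1^2+(1-2\mathsf n)\theta_2^2\big).
\]
In this case
\[
\gamma_1(\nu)=\frac{\mathsf G}{12\pi(1-\mathsf n)}\big((1+\mathsf n)(1+\nu_1^2)+(1-2\mathsf n)(1+\nu_2^2)\big),
\]
whose maximum is $\gamma_1(e_1)=\frac{\mathsf G}{4\pi(1-\mathsf n)}$. Hence the largest error made in replacing the dynamics with core radius $r$ by the line tension dynamics is
\[
\Err^1_r(T)=(1+o(1))\sqrt{\frac{\mathsf G\,T}{2\pi(1-\mathsf n)\,|\log r|}}\qquad\text{as }r\to0^+ .
\]

\begin{remark}
Proposition \ref{key} uses that $g$ is constant on every equator of $\Sp^{d-1}$, so that the mean in \eqref{cap} is the one reproduced by harmonic functions. For an even $g$ this is automatic when $d=2$, whereas it forces isotropy when $d\ge3$. We have not determined the sharp rate for general anisotropic kernels in dimension $d\ge3$.
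\end{remark}

\end{document}
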